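\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bas}{bas}
\newcommand{\prob}[3]{\begin{trivlist}\item[] #1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{trivlist}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Complexity of Counting Bases\\ in Symmetric Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matroid assigns a matroid to the edges of every $r$-uniform hypergraph, compatibly with isomorphism and restriction. We determine the complexity of counting bases for every such matroid. The problem is $\#$P-hard unless the matroid is free, has bounded rank, or is the graphic matroid, and in these three cases it can be solved in polynomial time. We obtain a similar classification for bipartite graphs. In particular, in every dimension at least two it is $\#$P-hard to count the minimally rigid spanning subgraphs of a graph, and to count the spanning trees of a simplicial complex.
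\end{abstract}

\section{Introduction}

Kirchhoff's matrix-tree theorem~\cite{Kirchhoff} expresses the number of spanning trees of a graph as a determinant, and so gives a polynomial time algorithm for counting the bases of a graphic matroid. Many other families of subgraphs and subhypergraphs form the bases of a matroid, and it is natural to ask which of them can be counted efficiently. The following definition covers every matroid in which independence depends only on the isomorphism type of a uniform hypergraph.

\begin{definition}
Let $\Omega$ be a countably infinite set and let $r\geq 1$. A \emph{symmetric matroid of order $r$} is a finitary matroid on the $r$-element subsets of $\Omega$ that is invariant under all permutations of $\Omega$.
\end{definition}

A symmetric matroid $M$ gives a matroid $M|H$ on the edges of each finite $r$-uniform hypergraph $H$. Such matroids have been studied, under several names, by Sim\~oes-Pereira~\cite{SP}, Kalai~\cite{Kalai90}, Kir\'aly, Rosen and Theran~\cite{KRT} and Garamv\"olgyi~\cite{Gar}. There are uncountably many of them, even when $r=2$~\cite{Schmidt}. Here are some examples.
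\begin{itemize}
\item The graphic, bicircular and even-cycle matroids, and the $(k,\ell)$-count matroids.
\item The generic rigidity matroid in dimension $d$. The bases of a rigid graph are its minimally rigid spanning subgraphs. For $d=1$ this is the graphic matroid. See~\cite{Whiteley} for these and the related cofactor matroids.
\item The simplicial matroid of order $r$ over a field, represented by the boundary map on $(r-1)$-dimensional simplices. Its bases are the higher-dimensional analogues of spanning trees.
\end{itemize}

Counting bases is known to be $\#$P-hard for transversal matroids~\cite{CPV} and bicircular matroids~\cite{GN}. It is also $\#$P-hard for the matroids represented over a fixed field, by a theorem of Vertigan whose proof is given by Knapp and Noble~\cite{KN}; see also Snook~\cite{Snook}. On the other hand, the number of bases of any matroid given by an independence oracle can be approximated in randomized polynomial time~\cite{ALOV}.

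These results leave most symmetric matroids unclassified. Kalai~\cite{Kalai83} and Duval, Klivans and Martin~\cite{DKM} showed that simplicial spanning trees are enumerated by a determinant, but only if each is weighted by the square of the order of its torsion group. To our knowledge, the complexity of the unweighted count has remained open in every dimension above one, as has the complexity of counting minimally rigid subgraphs. We settle the question for all symmetric matroids.

\begin{theorem}\label{thm:main}
Let $M$ be a fixed symmetric matroid of any order. Counting the bases of $M|H$, given $H$, is $\#$P-hard unless $M$ is free, has finite rank, or is the graphic matroid.

In these three cases there is a polynomial time algorithm.
\end{theorem}

We do not assume that $M$ is representable, or even computable. When independence can be tested in polynomial time, the hard problems are $\#$P-complete. There is a companion result for matroids on the edges of bipartite graphs that are invariant under permutations of each colour class.

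\begin{theorem}\label{thm:bip}
Let $M$ be a fixed bipartite symmetric matroid. Counting the bases of $M|G$, given $G$, is $\#$P-hard unless $M$ is free, has a dependent forest, or is the graphic matroid.

In these three cases there is a polynomial time algorithm.
\end{theorem}

\begin{corollary}\label{cor:examples}
For each fixed $d\geq 2$, it is $\#$P-hard to count
\begin{enumerate}
\item the spanning subgraphs of a graph that are generically minimally rigid in $\mathbb R^d$;
\item the spanning trees, over any fixed field, of a $d$-dimensional simplicial complex with complete $(d-1)$-skeleton;
\item the minimal subsets of a given set of matrix positions whose entries determine a generic matrix of rank $d$ up to finitely many possibilities.
\end{enumerate}
\end{corollary}

Hardness proofs for matroids usually rely on parallel extensions, as in~\cite{JVW}, or on a carefully chosen matrix. Neither is available here. Instead we attach $k$ copies of a small hypergraph at prescribed places. By symmetry, the number of bases is then a polynomial in $k$ multiplied by a known exponential. The leading coefficient of such a polynomial lets us simulate contraction, and a low-order coefficient lets us count perfect matchings. The second step uses Vertigan's technique of recovering perfect matchings from repeated gadgets~\cite[Appendix~A]{KN}. The main work is to find a suitable gadget using only the matroid axioms and symmetry. We do this for every matroid in the hard part of Theorem~\ref{thm:main} except the lifts of the graphic matroid, for which we count Hamiltonian paths instead.

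Section~\ref{sec:prelim} contains background, and Section~\ref{sec:sites} describes the local structure of a symmetric matroid. Section~\ref{sec:constructions} gives two constructions based on repeated copies. We find the gadgets in Section~\ref{sec:gadgets}. In Section~\ref{sec:lifts} we treat the lifts and complete the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:bip} and Corollary~\ref{cor:examples} are proved in Section~\ref{sec:bip}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric matroids}

Our matroid terminology follows Oxley~\cite{Oxley}. An \emph{edge} is an $r$-element subset of $\Omega$ and a \emph{hypergraph} is a finite set of edges. We write $V(H)$ for the union of the edges of $H$, and $K(X)$ for the set of edges contained in $X$. A \emph{sunflower with kernel $\sigma$} is a set of edges that contain $\sigma$ and are pairwise disjoint outside $\sigma$. Vertices described as \emph{new} are used nowhere else in the construction at hand.

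The rank function and closure operator of $M$ are $\rho$ and $\cl$. When we contract a set $F$, which may be infinite, we retain its elements as loops. Since $M$ is finitary, the restriction of $M/F$ to a finite set is unchanged if $F$ is replaced by a sufficiently large finite subset of $F$. The number of bases of a finite matroid $N$ is $\bas(N)$.

We call $M$ \emph{bounded} if it has finite rank, and \emph{graphic} if $r=2$ and its circuits are the cycles. By symmetry, an unbounded symmetric matroid has no loops.

\subsection{Complexity}

All reductions are polynomial time Turing reductions. We study the following problem.

\prob{$\pi[M]$ : \textsc{Counting Bases of $M$}}{An $r$-uniform hypergraph $H$.}{$\bas(M|H)$.}

Counting the perfect matchings of a simple graph is $\#$P-complete~\cite{Val1}. So is counting Hamiltonian paths~\cite{Val2}, and hence counting those between two given vertices of a connected graph. We shall also use the fact that a rational polynomial of degree at most $D$ can be recovered in polynomial time from its values at $D+1$ integers.

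\begin{lemma}\label{lem:oracle}
Suppose that $M$ has no loops. With an oracle for $\pi[M]$, we can compute in polynomial time both $\rho(H)$ and the number of bases of $M|H$ containing a given set $Q$ of bounded size.
\end{lemma}

\begin{proof}
An edge $e$ is a coloop of $M|H$ if and only if $\bas(M|H)=\bas(M|(H-e))$. So we find $\rho(H)$ by deleting edges one at a time. The number of bases avoiding a set $Q'$ is $\bas(M|(H-Q'))$ if $\rho(H-Q')=\rho(H)$, and is zero otherwise. Now apply inclusion--exclusion over $Q'\subseteq Q$.
\end{proof}

\section{The Sites of a Symmetric Matroid}\label{sec:sites}

From now until the proof of Theorem~\ref{thm:main}, $M$ is neither free nor bounded. For a set $\sigma$ of at most $r$ vertices, let $M^\sigma$ be the matroid on the edges containing $\sigma$ obtained by contracting all other edges. Its rank depends only on $|\sigma|$. Let $j$ be the largest value of $|\sigma|$ for which this rank is positive, and let $d$ be the rank for $|\sigma|=j$.

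When $r=2$, the number $d$ is the dimensionality defined in~\cite{Gar}, and Lemma~\ref{lem:peel} below corresponds to the vertex addition lemma of that paper.

\begin{lemma}\label{lem:sunflower}
We have $1\leq j\leq r-1$ and $d<\infty$. If $|\sigma|=j$, then every sunflower with kernel $\sigma$ and $d$ edges is a basis of $M^\sigma$.
\end{lemma}

\begin{proof}
As $M$ is not free, every edge lies in a circuit, so $j\leq r-1$. Let $|\sigma|=j$, let $v\notin\sigma$ and let $e$ be an edge containing $\sigma\cup v$. Since $M^{\sigma\cup v}$ has rank zero, $e$ is spanned in $M^\sigma$ by the edges contained in some finite set $Y_0$ with $e-v\subseteq Y_0$ and $v\notin Y_0$. By symmetry, if $Y\supseteq\sigma$, $|Y|\geq|Y_0|$ and $u\notin Y$, then the edges contained in $Y$ span in $M^\sigma$ all those contained in $Y\cup u$. Adding vertices one at a time shows that $d$ is finite. As $M^\emptyset=M$ has infinite rank, $j\geq1$.

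By symmetry, the restriction of $M^\sigma$ to an infinite sunflower with kernel $\sigma$ is uniform, say of rank $d'\leq d$. Any edge $e\supseteq\sigma$ forms a sunflower with $d'$ other members of this one, and so is spanned by them. Hence $d'=d$.
\end{proof}

A \emph{site set} is a set $\Sigma$ of $j$-element subsets of $\Omega$, called \emph{sites}, whose union misses infinitely many vertices. Let $F_\Sigma$ be the set of edges containing no site, and put $M_\Sigma=M/F_\Sigma$. The next two lemmas say that $M_\Sigma$ behaves as though each site had $d$ degrees of freedom.

\begin{lemma}\label{lem:peel}
Suppose that the edges of a hypergraph $A$ that contain the site $\sigma$ form a sunflower with kernel $\sigma$ and at most $d$ edges. Then they are coloops of $M_\Sigma|A$.
\end{lemma}

\begin{proof}
They are independent in $M^\sigma$, and no other edge of $A\cup F_\Sigma$ contains $\sigma$.
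\end{proof}

We refer to the deletion of these edges as \emph{peeling} $\sigma$. Peeling does not change whether a set is independent.

\begin{lemma}\label{lem:local}
There is a constant $c$ such that the following hold for every site set $\Sigma$ and every set $C$ of $c$ vertices meeting no site.
\begin{enumerate}
\item There are disjoint sets $D_\sigma$ of $d$ edges, for $\sigma\in\Sigma$, whose union is independent in $M_\Sigma$, such that each edge $e$ is spanned in $M_\Sigma$ by $\bigcup_{\sigma\subseteq e}D_\sigma$.
\item For a hypergraph $H$, let $F(H)=F_\Sigma\cap\bigcup_{e\in H}K(e\cup C)$. If $F\subseteq F_\Sigma$ and $F(H)\subseteq\cl(F)$, then $(M/F)|H=M_\Sigma|H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint $(r-j)$-element subsets $Y_1,\dots,Y_d$ of $C$, and let $D_\sigma=\{\sigma\cup Y_1,\dots,\sigma\cup Y_d\}$. The union of these sets is independent in $M_\Sigma$, by peeling.

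Suppose that $e$ contains the site $\sigma$. By Lemma~\ref{lem:sunflower}, $e\in\cl(D_\sigma\cup A)$ for some finite set $A$ of edges not containing $\sigma$. Up to permutations of $\Omega$ there are finitely many triples $(\sigma,e,D_\sigma)$, so we may bound $|V(A)|$ by a constant. If $c$ is large enough, we may move the vertices of $A$ outside $e\cup V(D_\sigma)$ into $C$, so that $A\subseteq K(e\cup C)$. Then each edge of $A$ contains only sites contained in $e$, and does not contain $\sigma$. Induction on the number of sites in $e$ gives
\[ e\in\cl\Big(\big(F_\Sigma\cap K(e\cup C)\big)\cup\bigcup_{\sigma\subseteq e}D_\sigma\Big). \]
This proves the first part.

Let $D$ be the union of the sets $D_\sigma$ over the sites contained in edges of $H$. Then $D$ is a basis of $H\cup D$ in both $M/F$ and $M_\Sigma$. Any other basis of $H\cup D$ in $M/F$ has $|D|$ elements and spans $H\cup D$ in $M_\Sigma$, so is independent in $M_\Sigma$. Conversely, independence in $M_\Sigma$ implies independence in $M/F$. This proves the second part.
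\end{proof}

The first part has two consequences that we use repeatedly. A hypergraph whose edges contain $n$ sites in all has rank at most $dn$ in $M_\Sigma$; we call this the \emph{rank bound}. Moreover, if no site occurs in two of the hypergraphs $H_1,\dots,H_m$, then the restriction of $M_\Sigma$ to their union is the direct sum of the matroids $M_\Sigma|H_i$.

The second part, with $F=F(H)$, shows that $M_\Sigma|H$ depends only on $H$ and the sites contained in its edges. A \emph{marked hypergraph} is a hypergraph $H$ together with a finite site set $\Sigma$, and its matroid is $M\langle H\rangle=M_\Sigma|H$. Independence of a subset of a marked hypergraph always refers to this matroid.

\section{Constructions with Repeated Copies}\label{sec:constructions}

We begin with a counting formula which both constructions use. Let $P$ be a matroid of rank $p$ with $w$ bases on a finite set $\Gamma$. A subset of $\Gamma$ is \emph{active} if it spans $P$ and has more than $p$ elements. Its \emph{excess} is its size minus $p$.

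Let $N$ be a finitary matroid and $T$ a finite set. Suppose that the ground set of $N$ contains a finite set $S$ and copies $\Gamma_{t,i}$ of $\Gamma$, for $t\in T$ and $i\geq1$, all pairwise disjoint, with the following properties.
\begin{enumerate}
\item[(C1)] Exchanging $\Gamma_{t,i}$ with $\Gamma_{t,i'}$, while fixing $S$ and the other copies, preserves independence.
\item[(C2)] For each copy there is a set $Z$, containing $S$ and all other copies, such that the restriction of $N/Z$ to this copy is $P$.
\end{enumerate}
Let $E_k$ be the union of $S$ and all the copies with $i\leq k$.

\begin{lemma}\label{lem:copies}
If $E_k$ has rank $pk|T|+x$, then
\begin{equation}\label{eq:copies}
\bas(N|E_k)=w^{k|T|}\sum_{\mathbf s}\mu(\mathbf s)\prod_{t\in T}\binom{k}{s_t}w^{-s_t}.
\end{equation}
Here $\mathbf s$ ranges over vectors of non-negative integers with $|\mathbf s|=\sum_t s_t\leq x$. The coefficient $\mu(\mathbf s)$ counts the choices of a set $S'\subseteq S$ and an active subset of $\Gamma_{t,i}$, for each $t$ and each $i\leq s_t$, such that the union is independent and $|S'|$ plus the total excess equals $x$.
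\end{lemma}

\begin{proof}
By (C2), a basis of $N|E_k$ meets each copy in a spanning set of $P$. Also by (C2), if a subset of $E_k$ meets a copy in a basis of $P$, then removing this part does not change whether the subset is independent. So we choose the $s_t$ copies of each type $t$ that are met in active sets, and any bases of $P$ in the remaining copies. By (C1), there are $\mu(\mathbf s)$ ways to finish.
\end{proof}

If $x$ does not depend on $k$, the sum in~\eqref{eq:copies} is a polynomial in $k$. Our first construction uses its leading coefficient.

\begin{proposition}\label{prop:contract}
Computing $\bas(M\langle H\rangle)$ for a marked hypergraph $H$ reduces to $\pi[M]$.
\end{proposition}

\begin{proof}
Let $C$ be a set of $c$ new vertices and let $T=F(H)$, so $|T|=O(|H|)$. Fix a circuit of $M$ and an edge $z$ in it. Let $\Gamma$ be the set of its other edges, let $X=V(\Gamma)-z$ and let $P=(M/K(\Omega-X))|\Gamma$. Every edge of $\Gamma$ meets $X$.

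For $t\in T$ and $i\geq 1$, form $\Gamma_{t,i}$ by mapping $z$ onto $t$, in the same way for all $i$, and mapping $X$ to a set $X_{t,i}$ of new vertices. Then (C1) and (C2) hold for $N=M$ and $S\in\{\emptyset,H\}$, with $Z=K(\Omega-X_{t,i})$. Let $R_k$ be the union of the copies with $i\leq k$. For $k\geq1$, the set $R_k$ spans $F(H)$ and none of its edges contains a site. So Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:contract}
(M/R_k)|H=M\langle H\rangle.
\end{equation}

There is a finite set $A\supseteq z$, disjoint from $X$, with $P=(M/K(A))|\Gamma$. So $k$ copies of one type have rank at most $pk+\rho(K(A))$. The increases in rank caused by successive copies of that type are at least $p$, and are non-increasing by submodularity and symmetry. They therefore equal $p$ after a constant number $k_0\geq 1$ of copies. Submodularity and (C2) now show that for $k\geq k_0$,
\[ \rho(R_k)=pk|T|+x \quad\text{and}\quad \rho(H\cup R_k)=pk|T|+x+y, \]
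where $x\leq k_0|\Gamma||T|$ does not depend on $k$ and $y$ is the rank of $M\langle H\rangle$. Let $f_0$ and $f_1$ be the polynomials given by the sum in~\eqref{eq:copies} for $S=\emptyset$ and $S=H$, with coefficients $\mu_0$ and $\mu_1$. Both polynomials can be found with the oracle by interpolation.

An independent union of active sets stays independent when we add a basis of $P$ in every other copy in $R_k$. So its total excess is at most $x$, and in the case of equality we obtain a basis of $R_k$. Thus $\mu_0(\mathbf s)=\mu_1(\mathbf s)=0$ when $|\mathbf s|>x$. By~\eqref{eq:contract}, $\mu_1(\mathbf s)=\mu_0(\mathbf s)\bas(M\langle H\rangle)$ when $|\mathbf s|=x$. It suffices to show that $\mu_0(\mathbf s)>0$ for some such $\mathbf s$. Then $f_0$ has degree $x$, and $\bas(M\langle H\rangle)$ is the ratio of the coefficients of $k^x$ in $f_1$ and $f_0$.

Take $k>\max\{x,k_0\}$ and fix a basis $J$ of $P$. Choose a maximal independent set $I\subseteq R_k$ that meets each copy in the copy of $J$ together with at most one more edge. There are at most $x$ of these extra edges. So for each $t$, some copy $\Gamma_{t,i}$ has none, and by maximality $I$ spans this copy. Let $I'$ be obtained from $I$ by exchanging $\Gamma_{t,i}$ with another copy $\Gamma_{t,i'}$. Then $I'$ is independent, $|I'|=|I|$ and $I'\subseteq I\cup\Gamma_{t,i}$, so $\cl(I')=\cl(I)$. By symmetry $I'$ spans $\Gamma_{t,i'}$, and hence so does $I$. Thus $I$ is a basis of $R_k$. It meets exactly $x$ copies in active sets, as required.
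\end{proof}

For the second construction, define a \emph{gadget} to be a marked hypergraph $\Gamma$ with two disjoint distinguished sites $a$ and $b$, its \emph{terminals}, satisfying the two conditions below. Here $\Pi$ is the set of its other sites, which we call \emph{private}.
\begin{itemize}
\item Every edge and every private site has a vertex outside $a\cup b$.
\item The matroid $P=M_\Pi|\Gamma$ has rank $p=d|\Pi|$.
\end{itemize}
Active sets and the number $w$ are defined using $P$. Take $s$ copies of $\Gamma$ that agree on $a\cup b$ and are otherwise vertex-disjoint. Let $\gamma(s)$ be the number of ways to choose an active subset of each copy so that the union is independent and the total excess is $2d$. Put
\[ \lambda(\Gamma)=\sum_{s=1}^{2d}\frac{(-1)^{s-1}\gamma(s)}{s\,w^s}. \]
The following is an abstract form of Vertigan's reduction~\cite[Appendix~A]{KN}.

\begin{proposition}\label{prop:matchings}
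If $\lambda(\Gamma)\neq0$ for some gadget $\Gamma$, then $\pi[M]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Let $G$ be a simple graph with an even number $n$ of vertices, none of them isolated, and let $T=E(G)$. Assign pairwise disjoint sites $\sigma_u$ to the vertices $u$ of $G$. For each edge $t=uv$, take copies $\Gamma_{t,i}$ in which $a$ and $b$ are mapped onto $\sigma_u$ and $\sigma_v$, in the same way for all $i$, and all other vertices are new. Let $\Sigma$ consist of the sites of all these copies. An edge of a copy contains no sites other than those of that copy. So (C1) and (C2) hold for $N=M_\Sigma$ and $S=\emptyset$, where $Z$ is the set of edges containing no private site of the copy in question.

Let $k\geq2d$. Since $\gamma(s)>0$ for some $s\leq 2d$, the first $k$ copies of each type have rank $pk+2d$ and so attain the rank bound. They therefore span $D_\sigma$ for each of their sites $\sigma$. It follows that $E_k$ has rank $pk|T|+dn$. By Proposition~\ref{prop:contract} and interpolation, we can compute the polynomial $f(k)$ given by the sum in~\eqref{eq:copies} with $x=dn$.

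For $s\geq1$, the polynomial $\binom ks$ has constant term zero and linear coefficient $(-1)^{s-1}/s$. If $\mu(\mathbf s)>0$, then by the rank bound the edges $t$ with $s_t>0$ cover every vertex of $G$. So $\mathbf s$ contributes to the coefficient of $k^{n/2}$ only if these edges form a perfect matching. In that case, copies belonging to different edges of the matching have no site in common, so their matroids form a direct sum. Each edge of the matching accounts for excess at most $2d$, and hence exactly $2d$. Thus $\mu(\mathbf s)$ is the product of $\gamma(s_t)$ over the matching.

Consequently the coefficient of $k^{n/2}$ in $f$ is $\lambda(\Gamma)^{n/2}$ times the number of perfect matchings of $G$.
\end{proof}

\section{Finding a Gadget}\label{sec:gadgets}

A \emph{pendant} at a site $\sigma$ is an edge formed from $\sigma$ and $r-j$ new vertices. A \emph{wire} between disjoint sites $a$ and $b$ is defined as follows. Let $v_1,\dots,v_{3j}$ list the vertices of $a$, then $j$ new vertices, then the vertices of $b$. The sites of the wire are $\sigma_i=\{v_i,\dots,v_{i+j-1}\}$ for $1\leq i\leq 2j+1$, so $\sigma_1=a$ and $\sigma_{2j+1}=b$. For $1\leq i\leq 2j$ there is an edge $e_i$ formed from $\sigma_i\cup\sigma_{i+1}$ and $r-j-1$ new vertices. Finally, there are $d-1$ pendants at each of the private sites $\sigma_2,\dots,\sigma_{2j}$.

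The only sites contained in $e_i$ are $\sigma_i$ and $\sigma_{i+1}$. The edges containing any one site form a sunflower with that site as kernel, and this remains true in a union of wires that share only their terminals.

A wire has $d|\Pi|+1$ edges. If any one edge is deleted, the rest can be removed by peeling private sites, working outwards from the deleted edge. So a wire is a gadget for which $P$ is a circuit. Its only active subset is the whole wire, which has excess one.

\begin{proposition}\label{prop:dtwo}
If $d\geq2$, then $\pi[M]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Consider copies of a wire on common terminals $a$ and $b$. Let $m$ be the largest number of copies with an independent union, and let $R$ be such a union. The rank bound gives $m\leq2d$. We show that equality holds.

Take $2d$ further copies $W_1,\dots,W_{2d}$. Let $q_i$ be a pendant of $W_i$ at its middle site $\sigma_{j+1}$, which exists because $d\geq2$, and let $q_i'$ be an additional pendant at the same site. Put $J_i=W_i-q_i$. The set $R\cup J_i$ is independent, by peeling, and both $J_i\cup q_i$ and $J_i\cup q_i'$ are wires. By the choice of $m$, the set $R\cup J_i$ spans $q_i$ and $q_i'$. Hence
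\[ U=R\cup\bigcup_{i=1}^{2d}(W_i\cup q_i') \]
has rank at most $|R|+2dp=(m+2d)p+m$.

Now delete from $U$ one edge of each wire in $R$, the edge of $W_i$ containing $b$ for each $i\leq d$, and the edge of $W_i$ containing $a$ for each $i>d$. This leaves $(m+2d)p+2d$ edges, and we claim that they are independent. First peel the private sites of $R$. Each of $a$ and $b$ now lies in exactly $d$ edges, so can be peeled. Then peel each $W_i$ from both ends towards its middle site, where $d$ pendants remain and can also be peeled. This proves the claim, and so $m=2d$.

It follows that $\gamma(2d)=1$ and that $\gamma(s)=0$ for other $s$. Thus a wire has $\lambda\neq0$, and Proposition~\ref{prop:matchings} applies.
\end{proof}

For the rest of this section $d=1$. A site can now be peeled whenever it lies in just one edge.

A \emph{link} is a marked hypergraph whose sites are divided into one or more pairwise disjoint terminals and some private sites, such that
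\begin{itemize}
\item every edge and every private site has a vertex outside the terminals;
\item the incidence graph of edges and sites is a tree, in which terminals have degree one and private sites have degree two.
\end{itemize}
A pendant is a link with one terminal and a wire is a link with two. When $r=2$, any path of length at least two is a link whose terminals are its ends. Whenever links are used together, their terminals come from a family of pairwise disjoint sites and all their other vertices are new.

A link has one more edge than it has private sites. If an edge is deleted, the rest of the link can be removed by peeling private sites. So contracting all but one edge of each link gives a matroid on the links, in which a set of links is independent exactly when its union is. If a link is the only one with a given terminal, then the whole link can be peeled, starting from that terminal.

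Let $f$, $a$ and $b$ be disjoint sites. A \emph{quad} is a set of four links, any three of which are independent, such that each has $f$ as a terminal and has all its terminals in $\{f,a,b\}$. Quads take the place of the four-element circuits used in~\cite[Appendix~A]{KN}.

\begin{proposition}\label{prop:quad}
If $d=1$ and there is a quad, then $\pi[M]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Let $\Lambda$ consist of either two or all four links of the quad. Let $\Gamma$ be their union, with terminals $a$ and $b$, and with $f$ regarded as private.

Suppose that we take one link of $\Lambda$ in full and all but one edge of each other link. This gives $|\Pi|$ edges, which can be removed by peeling private sites. So $\Gamma$ is a gadget. A set missing two edges of some link does not span $P$, by the rank bound applied to the other links. A set missing an edge of every link is too small to span $P$. Thus the spanning sets of $P$ are those that contain the links in some non-empty $I\subseteq\Lambda$ in full, and all but one edge of each other link. Such a set has excess $|I|-1$, and its incomplete links have no effect on independence.

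Put $\xi_L=1/|L|$ and $\xi^I=\prod_{L\in I}\xi_L$. The number of spanning sets with a given $I$ is $\xi^I\prod_{L\in\Lambda}|L|$. Let $\varepsilon_i$ be the $i$th elementary symmetric polynomial in the numbers $\xi_L$, for $L\in\Lambda$. Since any three links of the quad are independent,
\begin{equation}\label{eq:lambda}
\lambda(\Gamma)=\frac{\gamma(1)}{w}-\frac{\gamma(2)}{2w^2}=\frac1{\varepsilon_1^2}\Big(\varepsilon_1\varepsilon_3-\frac12\sum_{(I,I')}\xi^I\xi^{I'}\Big).
\end{equation}
The sum is over the ordered pairs of two-element subsets of $\Lambda$ that are \emph{compatible}, meaning that the links of $I$ in one copy of $\Gamma$ and those of $I'$ in a second copy are together independent.

If some pair $(I,I)$ is compatible, take $\Lambda=I$. Then $\varepsilon_3=0$, and~\eqref{eq:lambda} is negative. Otherwise let $\Lambda$ be the whole quad, and let $h$ be the sum of the twelve monomials $\xi_L^2\xi_{L'}\xi_{L''}$ with $L$, $L'$ and $L''$ distinct. Then
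\[ \varepsilon_1\varepsilon_3=h+4\varepsilon_4 \quad\text{and}\quad \frac12\sum_{(I,I')}\xi^I\xi^{I'}\leq\frac12\sum_{I\neq I'}\xi^I\xi^{I'}=h+3\varepsilon_4, \]
so~\eqref{eq:lambda} is positive. In both cases Proposition~\ref{prop:matchings} applies.
\end{proof}

A \emph{digon} is an independent pair of links, each of which has exactly the same two terminals.

\begin{proposition}\label{prop:findquad}
Suppose that $d=1$. If there is a digon, or if $r\geq3$, then there is a quad.
\end{proposition}

\begin{proof}
Given a digon, take one copy of it with terminals $f,a$ and another with terminals $f,b$. Among any three of these four links, one is the only link at $a$ or at $b$. Peeling it leaves a digon, so the four links form a quad.

Now suppose that $r\geq3$ and that there is no digon. Take an edge on $r$ new vertices. As $1\leq j\leq r-1$, it has three distinct $j$-element subsets. Make these private sites, and join them by wires to $f$, $a$ and $b$ respectively. Each of the three sites lies in just the original edge and one edge of its own wire. So the result is a link $L_{ab}$ with terminals $f$, $a$ and $b$.

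Let $L_0$ be a pendant at $f$, and let $L_a$ and $L_b$ be wires from $f$ to $a$ and to $b$. Each triple from $\{L_0,L_a,L_b,L_{ab}\}$ that includes $L_0$ is independent, by peeling $a$ and $b$ in a suitable order and then $f$. It remains to consider $\{L_a,L_b,L_{ab}\}$.

Let $L'$ be a pendant at $b$. If $b$ is regarded as private, then $L_{ab}\cup L'$ is a link with terminals $f$ and $a$. As there is no digon, $\{L_a,L_{ab},L'\}$ is dependent. The pair $\{L_a,L_{ab}\}$ is independent by peeling, so it spans $L'$. If it also spanned $L_b$, then $\{L_a,L_b,L'\}$ would have rank at most two. But this last set is independent, as we may peel $a$, $f$ and $b$ in turn. Hence $\{L_a,L_b,L_{ab}\}$ is independent.
\end{proof}

\section{Lifts of the Graphic Matroid}\label{sec:lifts}

The remaining case is that $r=2$, $d=1$ and there is no digon. We shall see that $M$ then becomes graphic when a finite set is contracted. We establish hardness through the following problem. By contrast, counting all spanning forests with two components is easy~\cite{Myrvold}.

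\prob{\textsc{Split Forests}}{A connected bipartite graph $G$ with four distinguished vertices in the same colour class.}{The number $\psi(G)$ of spanning forests of $G$ with two components, each containing two distinguished vertices.}

\begin{proposition}\label{prop:split}
The problem \textsc{Split Forests} is $\#$P-hard.
\end{proposition}

\begin{proof}
Let $H$ be a connected simple graph with $n$ vertices and $m$ edges, and let $s$ and $t$ be distinct vertices of $H$. Let $W$ contain two vertices $v$ and $v'$ for each $v\in V(H)$. For an edge $h=uv$, put $W_h=\{u,u',v,v'\}$. Form $G_k$ from $W$ by adding, for each $h$, a set of $k$ new vertices, each adjacent to the four vertices of $W_h$. The distinguished vertices are $s,s',t,t'$.

We calculate in a commutative algebra over $\mathbb Q$ whose basis is the set of partitions of $W$. The \emph{degree} of a partition is $|W|$ minus its number of blocks. The product of two partitions is their join if the degree of the join is the sum of their degrees, and is zero otherwise. For $\emptyset\neq A\subseteq W$, let $[A]$ be the partition with block $A$ and all other blocks singletons. Stars with distinct centres and leaf sets $A_1,A_2,\dots$ form a forest precisely when $[A_1][A_2]\cdots$ is non-zero, and this product then records the components.

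Let $\Psi$ be the linear functional that is one on each partition into two blocks containing two distinguished vertices each, and is zero on all other partitions. No new vertex is isolated in a forest counted by $\psi(G_k)$, so
\[ \psi(G_k)=\Psi\Big(\prod_h\Big(\sum_{\emptyset\neq A\subseteq W_h}[A]\Big)^k\Big). \]

For a four-element set $X$, let $\alpha$ and $\beta$ be the sums of $[A]$ over its subsets of size two and three respectively, and let $\omega=[X]$. Let $\delta$ be the sum of the three partitions that divide $X$ into two pairs, and put $\kappa=\beta-\delta$. We have $\alpha^2=6\beta+2\delta$ and $\alpha\beta=\alpha\delta=12\omega$. All products of these elements of degree four or more vanish. Comparing degrees one, two and three gives the following refinement of the star--mesh transformation:
\[ \sum_{\emptyset\neq A\subseteq X}[A]=4+\alpha+\beta+\omega=4\exp\Big(\frac\alpha4+\frac\kappa{16}\Big). \]
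Using the subscript $h$ when $X=W_h$, we obtain
\[ 4^{-km}\psi(G_k)=\Psi\Big(\exp\Big(k\sum_h\Big(\frac{\alpha_h}4+\frac{\kappa_h}{16}\Big)\Big)\Big). \]
The functional $\Psi$ vanishes outside degree $2n-2$. So the right side is a polynomial in $k$ of degree at most $2n-2$, which can be found by interpolation. Since $\kappa_h^2=0$, its coefficient of $k^{n-1}$ is
\begin{equation}\label{eq:kappa}
16^{1-n}\sum_{S\subseteq E(H),\ |S|=n-1}\Psi(\kappa_S), \qquad\text{where }\kappa_S=\prod_{h\in S}\kappa_h.
\end{equation}

Suppose that $\Psi(\kappa_S)\neq0$. If $(V(H),S)$ were disconnected, it would have exactly two components, and these would determine the two blocks of every contributing partition. Each block would have even size, and so would contribute an odd amount to the degree. This is impossible, since it is produced by factors of degree two. Hence $S$ is a spanning tree of $H$.

For a vertex $u\in W$ that is not distinguished, let $\partial_u$ be the linear map that deletes $u$ from its block, and sends a partition to zero if $\{u\}$ is a block. Applying $\partial_u$ does not change the value of $\Psi$, and $\partial_u$ commutes with multiplication by factors that do not involve $u$. If $u\in X$, then $\partial_u\beta$ and $\partial_u\delta$ both equal the sum of $[A]$ over the pairs $A\subseteq X-u$. So $\partial_u\kappa=0$. Therefore $S$ has no leaves other than $s$ and $t$, and is a Hamiltonian path between them.

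To evaluate $\Psi(\kappa_S)$ for such a path, we show that for six distinct vertices,
\begin{equation}\label{eq:chain}
\partial_u\partial_{u'}\big(\kappa_{\{v,v',u,u'\}}\,\kappa_{\{u,u',y,y'\}}\big)=-2\kappa_{\{v,v',y,y'\}}.
\end{equation}
Each term of the product pairs a partition of $\{v,v',u,u'\}$ into two blocks with a partition of $\{u,u',y,y'\}$ into two blocks. If $u$ and $u'$ are together in both, then the term is zero. If they are together in the first, then the four choices of the second that separate them give the same product, with signs $+,+,-,-$, and so cancel. The same holds with the roles reversed.

In the remaining terms there are two blocks, one containing $u$ and the other $u'$, and each of $v,v',y,y'$ may lie in either. The sign has a factor $-1$ for each of the pairs $\{v,v'\}$ and $\{y,y'\}$ that is separated. After applying $\partial_u\partial_{u'}$, each partition of $\{v,v',y,y'\}$ into two blocks arises twice. Its sign is $+$ if the blocks have equal size and $-$ otherwise, and no other terms survive. This proves~\eqref{eq:chain}.

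Applying~\eqref{eq:chain} at the $n-2$ internal vertices of the path gives
\[ \Psi(\kappa_S)=(-2)^{n-2}\Psi(\kappa_{\{s,s',t,t'\}})=-3(-2)^{n-2}. \]
So~\eqref{eq:kappa} is a known non-zero multiple of the number of Hamiltonian paths from $s$ to $t$.
\end{proof}

The next lemma uses the standard argument about theta graphs; compare~\cite{SP,Zas}.

\begin{lemma}\label{lem:theta}
Let $N$ be a symmetric matroid of order two such that, in every graph, an edge at a vertex of degree one is a coloop. Then the set $\mathcal L$ of lengths of dependent cycles is empty, or consists of all even integers at least four, or consists of all integers at least three.
\end{lemma}

\begin{proof}
Forests are independent, so dependent cycles are circuits. Consider a simple theta graph whose paths have lengths $(\ell_1,\ell_2,\ell_3)$. If $\ell_1+\ell_2$ and $\ell_1+\ell_3$ lie in $\mathcal L$, then circuit elimination on an edge of the first path shows that $\ell_2+\ell_3\in\mathcal L$.

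Suppose that $\ell\in\mathcal L$. The triple $(\ell-2,2,2)$ gives $4\in\mathcal L$. The triples $(1,3,2i-1)$, for $i\geq2$, then give all even lengths. If $\ell$ is odd, then $(\ell-1,1,\ell'-1)$ gives $\ell'\in\mathcal L$ for every odd $\ell'\geq3$.
\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that $r=2$, $d=1$ and there is no digon. If $M$ is not graphic, then $\pi[M]$ is $\#$P-hard.
\end{proposition}

\begin{proof}
Here $j=1$. Let $C$ be a set of $c$ vertices, and for $F\subseteq K(C)$ let $N_F=(M/F)|K(\Omega-C)$. This is a symmetric matroid on the vertex set $\Omega-C$. If we make every vertex of a graph $G$ on $\Omega-C$ a site, then Lemma~\ref{lem:local} gives $N_{K(C)}|G=M\langle G\rangle$. By peeling, $N_{K(C)}$ satisfies the hypothesis of Lemma~\ref{lem:theta}, and therefore so does every $N_F$.

A cycle of length at least four is the union of two links with the same two terminals, so it is dependent in $N_{K(C)}$. By Lemma~\ref{lem:theta}, $N_{K(C)}$ is graphic. On the other hand, $N_\emptyset$ is isomorphic to $M$. Choose a maximal $F$ for which $N=N_F$ is not graphic. Then the rank of any graph in $N$ exceeds its graphic rank by at most one. By Lemma~\ref{lem:theta}, all odd cycles are independent in $N$, and the even cycles are either all independent or all dependent. Put $\theta=1$ in the first case and $\theta=0$ in the second.

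Let $G$ be an instance of \textsc{Split Forests} on vertices of $\Omega-C$. Let $Q$ be a set of two edges joining distinguished vertices. There are fifteen choices: twelve paths and three matchings. The graph $G\cup Q$ has an odd cycle. So its bases in $N$ are the connected spanning subgraphs that have exactly one cycle and in which this cycle is independent. Let $n_Q$ be the number of these bases that contain $Q$.

If $F_0$ is a basis of $F$, then $n_Q$ is the number of bases of $M|(G\cup Q\cup F_0)$ containing $Q\cup F_0$. So by Lemma~\ref{lem:oracle} we can compute
\[ \Phi=\sum_{Q\text{ a path}}n_Q-3\sum_{Q\text{ a matching}}n_Q. \]
We find the contribution to $\Phi$ of the bases $A\cup Q$ with a given $A\subseteq G$. As $|A|=|V(G)|-2$, either $A$ has three components and one cycle, or it is a forest with two components. It contributes nothing unless each component contains a distinguished vertex.

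If $A$ has three components, then $A\cup Q$ is connected for six paths and two matchings. In each case its cycle is the cycle of $A$. So the contribution is zero.

Suppose that $A$ is a forest. Paths in $G$ between distinguished vertices have even length. So the cycle of $A\cup Q$ is odd if exactly one edge of $Q$ joins the two components, and is even if both do. The numbers of choices of $Q$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
Split & One edge joins & Both edges join & Contribution\\ \hline
$2+2$ & 8 paths & 4 paths, 2 matchings & $8-2\theta$\\
$1+3$ & 6 paths, 3 matchings & 3 paths & $3\theta-3$
\end{tabular}
\end{center}
Hence $\Phi=(8-2\theta)\psi(G)+3(\theta-1)\phi$, where $\phi$ is the number of two-component spanning forests that split the distinguished vertices as $1+3$.

Let $\tau$ be the sum, over the six pairs of distinguished vertices, of the number of two-component spanning forests separating that pair. Each summand is the number of spanning trees of the graph obtained by identifying the pair, so $\tau$ is computable by the matrix-tree theorem. Since $\tau=4\psi(G)+3\phi$, we have
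\[ \Phi=(12-6\theta)\psi(G)+(\theta-1)\tau. \]
This determines $\psi(G)$, and the result follows from Proposition~\ref{prop:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M$ is free, then $M|H$ has one basis. If $M$ is bounded, then its independent sets have bounded size and fall into finitely many isomorphism types, so those contained in $H$ can be listed in polynomial time. If $M$ is graphic, we apply the matrix-tree theorem to each component.

Otherwise $j$ and $d$ are defined, and $r\geq2$ by Lemma~\ref{lem:sunflower}. Proposition~\ref{prop:dtwo} covers the case $d\geq2$. If $d=1$ and either $r\geq3$ or there is a digon, then Propositions~\ref{prop:quad} and~\ref{prop:findquad} apply. Proposition~\ref{prop:lift} covers the remaining case.
\end{proof}

\section{Bipartite Graphs}\label{sec:bip}

Let $\Omega_1$ and $\Omega_2$ be disjoint countably infinite sets. A \emph{bipartite symmetric matroid} is a finitary matroid on the edges between them that is invariant under permutations of $\Omega_1$ and of $\Omega_2$. An input graph comes with its bipartition.

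Suppose that such a matroid $M$ is not free, and let $v\in\Omega_i$. Contracting all edges not incident with $v$ leaves a uniform matroid on the edges at $v$, by symmetry. Its rank $d_i$ is finite, because some circuit passes through $v$. So a vertex of $\Omega_i$ with degree at most $d_i$ can be peeled.

Moreover, $d_i+1$ edges at $v$ form a circuit after the contraction of finitely many other edges. By symmetry, once both classes of a complete bipartite graph are large enough, adding a vertex of $\Omega_i$ increases its rank by at most $d_i$. So there is a constant $c'$ such that, for all $m$ and $n$,
\begin{equation}\label{eq:bipbound}
\rho(K_{m,n})\leq d_1m+d_2n+c'.
\end{equation}
If $d_1d_2>0$, then every forest is independent by peeling. If $d_1d_2=0$, then~\eqref{eq:bipbound} shows that some star is dependent.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The free and graphic cases are as before, so assume that $M$ is neither. Without loss of generality $d_1\geq d_2$.

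Suppose first that $d_2=0$. Call an independent set a \emph{core} if every vertex of $\Omega_1$ that it meets has degree greater than $d_1$ in it. By~\eqref{eq:bipbound}, a core meets at most $c'$ vertices of $\Omega_1$ and has at most $(d_1+1)c'$ edges. So the cores in $G$ can be listed in polynomial time. By peeling, the independent sets are exactly the sets formed from a core by adding at most $d_1$ edges at each other vertex of $\Omega_1$, and the core is unique. Hence $\bas(M|G)$ is the leading coefficient of the polynomial
\[ \sum_{A\text{ a core}}z^{|A|}\prod_{v\in (V(G)\cap\Omega_1)-V(A)}\ \sum_{i=0}^{d_1}\binom{\deg_G v}{i}z^i. \]

Now suppose that $d_2\geq1$. Fix a set $C$ of $d_2-1$ vertices of $\Omega_1$. For each pair $e\subseteq\Omega_1-C$, let $S_e$ be the star joining a new vertex of $\Omega_2$ to $e\cup C$. For a graph $G$ on $\Omega_1-C$, put $S(G)=\bigcup_{e\in G}S_e$. Each star has $d_2+1$ edges, and any proper subset of it can be peeled. So contracting all but one edge of each star gives a symmetric matroid $M'$ of order two, in which $G$ is independent if and only if $S(G)$ is independent in $M$.

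A basis of $M|S(G)$ consists of the stars corresponding to a basis of $M'|G$ and all but one edge of each other star. Thus, if $\rho'$ is the rank function of $M'$,
\[ \bas(M|S(G))=(d_2+1)^{|G|-\rho'(G)}\bas(M'|G) \quad\text{and}\quad \rho'(G)=\rho(S(G))-d_2|G|. \]
The oracle computes ranks as in Lemma~\ref{lem:oracle}, so $\pi[M']$ reduces to counting bases of $M$.

By~\eqref{eq:bipbound}, $S(K_n)$ is dependent for large $n$, so $M'$ is not free. Vertices of degree at most $d_1$ can be peeled in $M'$. So $M'$ is unbounded, and if $d_1\geq2$ then a triangle is independent and $M'$ is not graphic. If $d_1=d_2=1$ and $M'$ is graphic, then every cycle of length at least six is dependent in $M$. Circuit elimination in a theta graph with path lengths $(5,1,3)$ shows that four-cycles are dependent too. Then $M$ is graphic, contrary to assumption. Hence $\pi[M']$ is $\#$P-hard by Theorem~\ref{thm:main}.
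\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The rigidity matroid in dimension $d\geq2$ is unbounded. In it $K_{d+2}$ is dependent and a triangle is independent. The simplicial matroid of order $d+1\geq3$ is unbounded, and the boundary of a $(d+1)$-simplex is dependent in it. The entries of a generic matrix of rank $d$ define an algebraic matroid, which is a bipartite symmetric matroid~\cite{KRT}. In it $K_{d+1,d+1}$ is dependent, while forests and four-cycles are independent. So counting bases is $\#$P-hard in all three cases.

Each problem in the corollary asks for the number of subsets of the input that are bases of the complete hypergraph, or complete bipartite graph, $K$ on its vertex set. Suppose that we have an oracle for this number and are given $H$. Starting from $K$, consider the edges of $K-H$ in turn, and delete each one whose deletion leaves the number positive. The resulting set $H'\supseteq H$ spans $K$, and every edge of $H'-H$ is a coloop of $M|H'$. The oracle's answer for $H'$ is therefore $\bas(M|H')=\bas(M|H)$.
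\end{proof}

\end{document}
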